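\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\hole}{\diamondsuit}
\DeclareMathOperator{\maxgap}{maxgap}
\DeclareMathOperator{\merge}{merge}

\title{Covering Partial Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter and Wale\'n proved that a shortest
solid cover of a partial word of length $n$ with $k$ don't care symbols can be found in
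$2^{\Oh(\sqrt{k}\log k)}+\Oh(nk^4)$ time. Their proof distinguishes three kinds of covers and
gives an algorithm for each. We prove the same bound, for the same alphabets, with one counting
lemma and one testing procedure. The lemma says that a cover of any feasible length can be
obtained by merging the prefix of the word with $r$ other factors, where $r(r-1)\le 2k$.
The procedure tests all such candidates together by deleting elements from linked lists.
We also give short proofs of the two companion results: the
$2^{\Oh(k\log k)}+\Oh(nk^4)$ bound for indeterminate strings, and NP-completeness over the
binary alphabet.
\end{abstract}

\section{Introduction}

A \emph{partial word} is a string in which some letters have been replaced by the don't care
symbol $\hole$, also called a \emph{hole}, which matches every letter. An \emph{indeterminate
string} allows an arbitrary nonempty set of letters at each position. Both model texts that are
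only partly known, and their algorithmic study goes back to Fischer and Paterson~\cite{FP}.

A \emph{cover} of a text is a string whose occurrences, which may overlap, together contain all
positions of the text~\cite{AE}. For ordinary strings, linear time suffices to find the shortest
cover~\cite{AFI,Bre} and even all covers~\cite{MS}. Later developments are surveyed in~\cite{Survey}.

\textbf{The main problem} of this paper is to find a shortest cover of a partial word. The cover
must be \emph{solid}, that is, free of holes, and overlapping occurrences may read the same hole
as different letters. We write $n$ for the length of the input and $k\ge 1$ for its number of
holes. The alphabet is $\Sigma=\{1,\ldots,\sigma\}$ with $\sigma\le n$, as in~\cite{CIKRRW}.

Crochemore et al.~\cite{CIKRRW} showed that this problem is NP-hard, and their main
theorem~\cite[Theorem~4.8]{CIKRRW} solves it in $2^{\Oh(\sqrt{k}\log k)}+\Oh(nk^4)$ time.
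We know of no other proof of this bound. Their proof has three branches. Covers determined by the
prefix and one more occurrence are found by selecting representatives of classes of occurrences and
running a batched subroutine on them. Covers with an occurrence that leaves at most $\sqrt{k}$
letters undetermined are found by guessing these letters. The remaining covers are found by guessing
all the occurrences in a covering set, which a further subroutine verifies.

\medskip
\noindent
\textbf{Our results:}
We reprove the main theorem, as Theorem~\ref{thm:main}, without this division.
Write the occurrences that cover the word one below another, and discard those that contribute no
letter of their own. If $r$ remain, then each has a hole wherever one of the other $r-1$ has a letter of
its own, and this forces $r(r-1)\le 2k$ (Lemma~\ref{lem:few}). We obtain a single family of candidates,
and one sweep over the lengths tests all of them (Lemma~\ref{lem:test}).
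The proof ends with Section~\ref{sec:test}. The only result it quotes is the textbook data structure
for longest common prefixes in ordinary strings.

The rest of the paper treats the companion results of~\cite{CIKRRW}. In Section~\ref{sec:istrings}
the same test handles indeterminate strings. In Section~\ref{sec:hard} we prove NP-hardness with one
gadget in place of two.

Several elementary ingredients come from~\cite{CIKRRW}: grouping lengths by the number of holes in
the prefix, the bound $k^2$ on the number of ambiguous positions, Observations~\ref{obs:gap}
and~\ref{obs:two}, radix sorting of the letters that face the holes, and maintaining the largest
gap of a list under deletions. We prove all that we use. That every member of a minimal set cover has
an element of its own is folklore. What is new is its use in Lemma~\ref{lem:few}, and the common
treatment of all covers that follows from it.

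\section{Preliminaries}

Two symbols of $\Sigma\cup\{\hole\}$ \emph{match} if they are equal or one of them is a hole.
For partial words of equal length, $U\approx V$ means that they match position by position.
Fix the input $T=T[1..n]$. A solid string $S$ of length $m$ \emph{occurs} at position $i\le n-m+1$ if
$S\approx T[i..i+m-1]$, and we call the interval $[i,i+m-1]$ the \emph{window} of this occurrence.
Let $\Occ(S)$ be the set of positions where $S$ occurs. A set $\C\subseteq\Occ(S)$ is a
\emph{covering set} if the union of its windows is $[1,n]$, and $S$ is a \emph{cover} if it has a
covering set. In particular, a cover of length $m$ occurs at positions $1$ and $n-m+1$.

For a set $L$ of integers, $\maxgap(L)$ is the largest difference between consecutive elements of $L$.
The first observation restates the definition of a cover.

\begin{observation}\label{obs:gap}
A solid string $S$ that occurs at position $1$ is a cover if and only if
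$\maxgap(\Occ(S)\cup\{n+1\})\le |S|$.
\end{observation}

\begin{observation}\label{obs:two}
The windows of an inclusion-minimal covering set contain at most $2k$ holes, counted with multiplicity.
\end{observation}
\begin{proof}
If three windows share a position, the middle one lies in the union of the other two and can be
dropped. So each hole is counted at most twice.
\end{proof}

\subsection{Algorithmic Tools}

Let $\pi[i]$ be the largest $\ell\le n-i+1$ such that every letter $T[t]$ with $t\le \ell$ matches
$T[i+t-1]$. Thus $\pi[1]=n$. This is the \emph{prefix table} of $T$ (see~\cite{IR}), and it is computed by
the jumping technique of Landau and Vishkin~\cite{LV}. Recall that an ordinary string of length $n$ over
$\{1,\ldots,n+1\}$ can be preprocessed in $\Oh(n)$ time so that the length of the longest common prefix of
any two suffixes is found in $\Oh(1)$ time~\cite{CHL}.

\begin{lemma}\label{lem:pi}
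The table $\pi$ can be computed in $\Oh(nk)$ time.
\end{lemma}
\begin{proof}
Build this structure for $T$, with $\hole$ regarded as an extra letter. Compare $T$ with $T[i..n]$,
using one query to jump to the next place $t$ where they differ. Stop if the suffix has ended or if
$T[t]$ is a letter that does not match $T[i+t-1]$. Otherwise one of the two symbols is a hole, and we
step over it. This happens at most $2k$ times for each $i$.
\end{proof}

\section{Algorithm Parameterized by $k$}

Let $h_1<\cdots<h_k$ be the positions of the holes. The algorithm runs in phases $j=0,\ldots,k$.
Phase $j$ deals with the set $I_j$ of those lengths $m\in[1,n]$ for which $T[1..m]$ has exactly $j$ holes.
From now on $j$ is fixed.

A \emph{filling} is a solid string $f$ of length $j$. For $m\in I_j$, let $S_{f,m}$ be the string $T[1..m]$
with its holes replaced by the successive letters of $f$. Every cover of length $m$ has this form.
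The \emph{profile} of a position $i\in[1,n]$ lists the symbols that face these holes when the prefix is
shifted to $i$:
\[
  v_i=T[i-1+h_1]\;T[i-1+h_2]\cdots T[i-1+h_j].
\]
Here positions beyond $n$ are read as the letter $1$. Checking the letters and the holes of $T[1..m]$
separately gives the following criterion.

\begin{observation}\label{obs:occ}
For $m\in I_j$, the string $S_{f,m}$ occurs at $i$ if and only if $\pi[i]\ge m$ and $f\approx v_i$.
\end{observation}

Let $\A$ be the set of \emph{ambiguous} positions, those whose profile contains a hole. Each of them equals
$h_s-h_t+1$ for some $s$ and $t$, so $|\A|\le k^2$.

\subsection{Generating the Candidates}

For a set $\D$ of positions, view the profiles $v_i$, $i\in\D$, as the rows of a table with $j$ columns.
The filling $\merge(\D)$ takes from each column its topmost letter, or the letter $1$ if the column has none.
Our candidates are
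\[
  \F_j=\bigl\{\merge(\D)\;:\; |\D|\le 1,\ \text{ or }\ \D\subseteq\A \text{ and } |\D|\le 1+\sqrt{2k}\,\bigr\}.
\]

\begin{lemma}\label{lem:few}
If $T$ has a cover of length $m\in I_j$, then $S_{f,m}$ is a cover for some $f\in\F_j$.
\end{lemma}
\begin{proof}
Let $S$ be a cover of length $m$ with a minimal covering set $\C$, and consider the table of $\C$.
Each row is read inside its window. Hence all letters in column $t$ are equal to $S[h_t]$, and by
Observation~\ref{obs:two} the table has at most $2k$ holes.

Delete rows one at a time, for as long as this can be done without any column losing its last letter.
Let $\D\subseteq\C$ be what remains and let $r=|\D|$. Each remaining row holds the only remaining letter of
some column. These $r$ columns are distinct, so each remaining row has holes in $r-1$ of them. Therefore
\[
  r(r-1)\le 2k .
\]
This gives $r\le 1+\sqrt{2k}$. Moreover, if $r\ge 2$, then each remaining row has a hole, so $\D\subseteq\A$.
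Thus $f=\merge(\D)$ belongs to $\F_j$.

No column has lost its last letter, so $f\approx v_i$ for all $i\in\C$. Also $\pi[i]\ge m$ for all $i\in\C$,
because $S$ occurs there. By Observation~\ref{obs:occ}, $\C$ is a covering set of $S_{f,m}$.
\end{proof}

\begin{example}
Let $T=a\,\hole\,\hole\,a\,b\,\hole\,a\,\hole\,c$ and $j=2$, so that $I_j=\{3,4,5\}$. The cover $abc$ has the
covering set $\{1,4,7\}$, with rows $v_1=\hole\hole$, $v_4=b\,\hole$ and $v_7=\hole\,c$.
The first row is deleted, and $\merge(\{4,7\})=bc$ recovers the cover.
\end{example}

\subsection{Testing the Candidates}\label{sec:test}

\begin{lemma}\label{lem:test}
Given $\pi$ and a list $\F$ of fillings, possibly with repetitions, we can find in $\Oh(nk+|\F|k^3)$ time all
$m\in I_j$ such that $S_{f,m}$ is a cover for some $f\in\F$.
\end{lemma}
\begin{proof}
Radix sort $\F$ together with the solid profiles, in $\Oh((n+|\F|)k)$ time. This removes the repetitions from
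$\F$, and finds for each $i\notin\A$ the one filling in $\F$, if any, that matches $v_i$. Compare each $v_i$
with $i\in\A$ directly with each filling, in $\Oh(|\F|k^3)$ time. A scan of $i=1,\ldots,n$ now builds the
increasing doubly linked lists
\[
  L_f=\{i : v_i\approx f\}\cup\{n+1\}\qquad (f\in\F).
\]
Their total size is at most $n+|\F|(k^2+1)$. Store $\maxgap(L_f)$ with each list, give each position pointers
to its entries in the lists, and bucket the positions by $\pi$. Then, for $m=1,\ldots,n$:
\begin{enumerate}
  \item delete each position $i$ with $\pi[i]=m-1$ from all lists that contain it;
  \item if $m\in I_j$ and some list $L_f$ containing $n-m+1$ has $\maxgap(L_f)\le m$, report $m$.
\end{enumerate}
For $m\in I_j$, after step~1 we have $L_f=\Occ(S_{f,m})\cup\{n+1\}$ by Observation~\ref{obs:occ}.
Every cover of length $m$ occurs at $n-m+1$, so step~2 is correct by Observation~\ref{obs:gap}.

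Every list starts with $1$ and ends with $n+1$, and these two entries are never deleted. A deletion therefore
joins two gaps into a longer one, and $\maxgap$ is updated by a single comparison. Each entry is visited at most
once in step~1 and at most once in step~2. So the loop takes $\Oh(n+|\F|k^2)$ time.
\end{proof}

\begin{theorem}\label{thm:main}
For a partial word of length $n$ with $k$ don't care symbols, a shortest cover and the lengths of all covers
can be computed in $2^{\Oh(\sqrt{k}\log k)}+\Oh(nk^4)$ time.
\end{theorem}
\begin{proof}
Compute $\pi$ by Lemma~\ref{lem:pi}, and apply Lemma~\ref{lem:test} to $\F_j$ for $j=0,\ldots,k$.
By Lemma~\ref{lem:few}, exactly the lengths of covers are reported. The least reported $m$, together with its
filling $f$, gives a shortest cover $S_{f,m}$.

The definition of $\F_j$ involves at most $n+N$ sets $\D$, where
$N=(k^2+1)^{1+\sqrt{2k}}=2^{\Oh(\sqrt{k}\log k)}$, and each is merged in $\Oh(k^2)$ time.
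Thus a phase takes $\Oh((n+N)k^3)$ time, and all phases take $\Oh(nk^4+Nk^4)$ time.
\end{proof}

\subsection{Indeterminate Strings}\label{sec:istrings}

Now let $T$ have $k$ \emph{non-solid} symbols. Each is a set of at least two letters, is given as a bit vector,
and matches the letters it contains. We read ``hole'' as ``non-solid symbol'' and require fillings to match
$v_1$, which for partial words was automatic. The three observations and Lemmas~\ref{lem:pi}
and~\ref{lem:test} keep their proofs. Only the candidates change, and here we follow
\cite[Theorem~4.7]{CIKRRW}.

\begin{theorem}
For an indeterminate string of length $n$ with $k$ non-solid symbols, a shortest cover can be computed in
$2^{\Oh(k\log k)}+\Oh(nk^4)$ time.
\end{theorem}
\begin{proof}
In phase $j$, take as candidates all solid profiles that match $v_1$. For each $\D\subseteq\A$ with $1\in\D$ and
$|\D|\le 2k$, add one solid string that matches all rows of $\D$, if there is one.

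Let $S$ be a cover of length $m\in I_j$ with a minimal covering set $\C$. If some $i\in\C$ has a solid profile,
then $S=S_{v_i,m}$. Otherwise $\C\subseteq\A$, and $|\C|\le 2k$ by Observation~\ref{obs:two}. Then $\D=\C$ yields a
candidate $f$, and $S_{f,m}$ occurs at all positions of $\C$. So Lemma~\ref{lem:test} reports $m$.

To generate the candidates, call two letters equivalent if they belong to the same non-solid symbols of $T$.
Radix sort finds representatives of the at most $2^k$ classes in $\Oh(\sigma k)$ time. For each column of a set
$\D$, it suffices to try these representatives and the solid symbols in that column. There are $2^{\Oh(k\log k)}$
sets $\D$, so the running time follows as in Theorem~\ref{thm:main}.
\end{proof}

\section{Hardness Results}\label{sec:hard}

This section is independent of the algorithm, and its alphabet is $\{0,1\}$. As in~\cite{CIKRRW}, we mark the
start of the cover by $11$ and write each clause backwards. We start from \emph{monotone} clauses~\cite{Gold}.
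One bit per variable is then enough, and the consistency gadgets of~\cite{CIKRRW} are not needed.

A monotone clause over $x_1,\ldots,x_p$ is a pair $(E,c)$ with $E\subseteq\{1,\ldots,p\}$ and $c\in\{0,1\}$. It is
satisfied if $x_a=c$ for some $a\in E$. Any CNF formula can be made monotone: replace each literal $\neg x_a$ by a
new variable $y_a$, and add the clauses $x_a\lor y_a$ and $\neg x_a\lor\neg y_a$. This preserves satisfiability and
multiplies the total number of variables and clauses by at most four.

\subsection{The Clause Gadget}

Let $d=3p+3$. An assignment $x$ and a clause $(E,c)$ are encoded by
\[
  S_x=110\;\,0x_10\;\,0x_20\cdots 0x_p0,
  \qquad
  G=110\;B_pB_{p-1}\cdots B_1\;\,0c0\;\,\hole^{d},
\]
where $B_a=\hole\hole 0$ for $a\in E$, and $B_a=0\hole 0$ otherwise.

\begin{lemma}\label{lem:gadget}
If $x$ satisfies the clause, then $S_x$ covers $G$. If it does not, then no occurrence of $S_x$ in $G$ contains
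position $d+1$.
\end{lemma}
\begin{proof}
Each block $B_a$ matches both $000$ and $010$. So $S_x$ occurs as a prefix and as a suffix of $G$, which leaves only the
block $0c0$ at positions $d+1,\ldots,d+3$ to be covered.

An occurrence containing position $d+1$ starts with $11$ at a position in $[2,d+1]$. Every such position holds a $0$ or
is followed by a $0$, except for the first positions of the blocks $B_a$ with $a\in E$. Place $S_x$ at the start of such
a block. Then $110$ faces $\hole\hole 0$, the next $a-1$ blocks face $B_{a-1},\ldots,B_1$, the block $0x_a0$ faces $0c0$,
and the rest faces holes. This is an occurrence exactly when $x_a=c$, and it then contains the whole block $0c0$.
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:hard}
From $q\ge 1$ monotone clauses over $p\ge 1$ variables, we can build in polynomial time a binary partial word $T$ of
length $\Oh(pq)$ that has a cover of length at most $d=3p+3$ if and only if the clauses are simultaneously satisfiable.
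\end{theorem}
\begin{proof}
Let $T=110\,(0\hole 0)^p\,G_1\cdots G_q$, where $G_1,\ldots,G_q$ are the gadgets of the clauses. If $x$ satisfies all
clauses, then $S_x$ matches $T[1..d]$ and covers every gadget, so it covers $T$.

Conversely, let $S$ be a cover with $|S|\le d$. As $T$ contains both letters, $|S|\ge2$, and so $S$ starts with $11$.
Each position in $[2,d]$ holds a $0$ or is followed by a $0$, so $S$ occurs at none of them. If $|S|<d$, then
position $|S|+1$ is left uncovered. Hence $|S|=d$, and $S=S_x$ for some $x$. An occurrence that contains position $d+1$
of a gadget lies inside that gadget. By Lemma~\ref{lem:gadget}, $x$ satisfies every clause.
\end{proof}

A proposed cover can be verified in polynomial time, and $k\le n$. This gives the following consequence.

\begin{corollary}\label{cor:hard}
It is NP-complete to decide whether a binary partial word has a cover of at most a given length. A
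$2^{o(\sqrt{k})}n^{\Oh(1)}$-time algorithm for this problem would solve CNF-SAT with $p$ variables and $q$ clauses in
$2^{o(p+q)}$ time.
\end{corollary}

With the Sparsification Lemma~\cite{IPZ}, this is the lower bound that~\cite{CIKRRW} derives from the Exponential Time
Hypothesis. Recent preprints report that the hypothesis is false; see~\cite{AfterETH} for a discussion. We have therefore
stated the bound as a reduction, which holds in either case.

\section{Conclusions}

The exponent $\sqrt{k}$ in Theorem~\ref{thm:main} comes from one count: $r$ occurrences, each contributing a letter that
the others lack, contain at least $r(r-1)$ holes. The polynomial term comes from the fact that all but $k^2$ positions
are compatible with only one filling. Our test keeps all its lists in memory at once, and we have not tried to save space.

We do not improve the running times of~\cite{CIKRRW}, and the two questions raised there are not settled here. One is
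whether the factor $\log k$ in the exponent is needed. In our proof it is the cost of naming each of the $r$ occurrences.
The other is whether indeterminate strings can be covered as fast as partial words. Lemma~\ref{lem:few} does not extend
to them directly, because many rows may be needed to determine the intersection of the sets in one column.

\end{document}
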